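# Cones and Flats for Groups with the Falsification by Fellow Traveller Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large-scale flats of a group whose Cayley graph has the falsification by fellow traveller property. We show that such a group has finite asymptotic rank. If it has $N$ cone types, then no normed space of dimension greater than $N$ occurs in an asymptotic cone, and $\mathbb Z^{N+1}$ does not embed quasi-isometrically. The flats are not assumed to be periodic, and the result holds for every graph of bounded valence with stable intervals. We also show that no normed plane in an asymptotic cone has a differentiable norm.

## 1. Introduction

Given a group $G$ with a regular normal form, one expects the size of the automaton to limit the dimension of the flats in $G$. For $\mathbb Z^n$ it does. Neumann and Shapiro [NS1] describe its automatic structures by triangulations of $S^{n-1}$, and the words belonging to a top-dimensional simplex run through $n$ cycles of the automaton in turn. Their study of graphs of groups with finite edge groups [NS2] shows how this picture changes inside a larger group: in a structure for $\mathbb Z^n*\mathbb Z$, all $n$ cycles may lie in one strongly connected part of the automaton. Moreover, a flat need not be periodic, or even a limit of periodic flats [Wi], so there may be no subgroup to which the structure can be restricted.

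It is not known whether an automatic group can contain quasi-isometric copies of $\mathbb Z^n$ for every $n$. The best known candidate, Thompson's group $F$, has recently been shown not to be automatic [F].

The same question arises for the *falsification by fellow traveller property* (FFTP), introduced in [NS3]. This property makes the language of all geodesics regular, and it implies that the group is of type $F_3$ [E]. It holds, for suitable generating sets, in virtually abelian and geometrically finite hyperbolic groups [NS3], in Garside groups [H], and in Artin groups of large type [HR]. It also passes from peripheral subgroups to relatively hyperbolic groups [AC].

The closest earlier work is due to Lang [L]. He considers graphs with *stable intervals*, a class which contains the graphs with FFTP and the weakly modular graphs [CCGHO]. He shows that if such a graph is locally finite, then its injective hull is a locally finite polyhedral complex. For a Cayley graph which is coarsely dense in its hull, this bounds the dimension of flats. In general it does not, since his estimate for the dimension of a cell grows with the distance of the cell from the graph.

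In this paper we answer the question for FFTP. Our main result is that a graph of bounded valence with stable intervals has finite asymptotic rank (Theorem 5.3). For a Cayley graph with FFTP and $N$ cone types,
$$\operatorname{asrk}(G)\le N .$$
In particular, at most $N$ infinite finitely generated groups can have a direct product which embeds quasi-isometrically in $G$ (Corollary 5.5). Although FFTP depends on the generating set, this conclusion is a quasi-isometry invariant. The same argument shows that every flat plane has a corner in its unit circle (Theorem 5.4).

The proof attaches to a pair of vertices $(x,y)$ an integer $r(x,y)$ between $1$ and $N$. It counts the cones at $y$ which are seen from points behind $x$. In a Cayley graph, this is the rank of a geodesic word in the transition monoid of Cannon's automaton of cone types [C], a standard invariant in automata theory. We show that if there is a geodesic from $x$ to $y$ which strays from a given one, then some smaller pair between $x$ and $y$ has a larger value of $r$. In a flat, stability supplies such a geodesic whenever the norm is differentiable in the direction from $x$ to $y$. A lemma from convex geometry lets us repeat the step with the loss of only one dimension.

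We fall short of the question for automatic groups. Our argument needs geodesics through prescribed points, whereas an automatic structure provides essentially one path between two points. We also do not bound the cohomological dimension of a group with FFTP, or the ranks of its distorted abelian subgroups.

## 2. Background and definitions

Let $\Gamma$ be a connected graph. We identify $\Gamma$ with its vertex set and give it the path metric $d$. Vertices $x_0,\dots,x_k$, not necessarily distinct, are *aligned* if
$$d(x_0,x_k)=d(x_0,x_1)+\dots+d(x_{k-1},x_k).$$
The *interval* $I(x,y)$ is the set of $p$ such that $x,p,y$ are aligned. We use two facts without comment. A subsequence of an aligned sequence is aligned. An aligned sequence stays aligned if we insert a vertex of $I(x_i,x_{i+1})$ between $x_i$ and $x_{i+1}$.

The *excess* of a triple is
$$e(x,p,y)=d(x,p)+d(p,y)-d(x,y).$$

The graph $\Gamma$ has *FFTP* if there is a constant $k$ such that every non-geodesic edge path is asynchronously $k$-fellow travelled by a strictly shorter edge path with the same endpoints. After increasing $k$, we may assume that each vertex of the first path is within $k$ of a vertex of the second. This is all we shall use.

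*Definition.* Let $\beta$ be a positive integer. We say that $\Gamma$ has *$\beta$-stable intervals* if, for all $x,p,y$,
$$d\bigl(p,I(x,y)\bigr)\le \beta\, e(x,p,y).$$

Lang's definition asks instead that $I(x,y)$ and $I(x,y')$ be at uniformly bounded Hausdorff distance when $y$ and $y'$ are adjacent. Our condition implies his, since a vertex of $I(x,y)$ has excess at most $2$ between $x$ and $y'$.

**Lemma 2.1.** *If $\Gamma$ has FFTP, or satisfies Lang's condition, then it has $\beta$-stable intervals for some $\beta$.*

*Proof.* Suppose $\Gamma$ has FFTP. Join $x$ to $p$ and $p$ to $y$ by geodesics. After at most $e(x,p,y)$ shortenings this path becomes a geodesic from $x$ to $y$, and that geodesic passes within $k\,e(x,p,y)$ of $p$.

Suppose $\Gamma$ satisfies Lang's condition with constant $\beta$. Move a vertex $q$ along a geodesic from $p$ to $y$. Initially $p\in I(x,q)$. A step which increases $d(x,q)$ enlarges $I(x,q)$. There are at most $e(x,p,y)$ other steps, and each of them increases the distance from $p$ to $I(x,q)$ by at most $\beta$. ∎

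*Definition.* The *cone* at $x$ seen from $o$ is
$$C(o,x)=\{y:\ o,x,y\text{ are aligned}\}.$$

In a Cayley graph, the cones at the identity are Cannon's *cone types*, and every vertex has the same number of cones. The next lemma is essentially in [NS3] and [L].

**Lemma 2.2.** *If $\Gamma$ has $\beta$-stable intervals and bounded valence, then there is $N$ such that there are at most $N$ different cones at each vertex. The number $N$ depends only on $\beta$ and the valence.*

*Proof.* We show that $C(o,x)$ is determined by the function $u\mapsto d(o,u)-d(o,x)$ on the ball of radius $2\beta$ about $x$. The number of such functions is bounded in terms of $\beta$ and the valence.

Suppose that $o$ and $o'$ give the same function but different cones. Choose $y$ as close as possible to $x$ among the vertices which lie in just one of the two cones, say in $C(o,x)$. The vertex before $y$ on a geodesic from $x$ lies in $C(o,x)$, and hence in $C(o',x)$. Thus $0<e(o',x,y)\le2$, and there is $u\in I(o',y)$ with $d(u,x)\le2\beta$. We have
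$$d(o',u)+d(u,y)=d(o',y)<d(o',x)+d(x,y).$$
Since the two functions agree at $u$, this gives
$$d(o,u)+d(u,y)<d(o,x)+d(x,y)=d(o,y),$$
contradicting the triangle inequality. ∎

The *asymptotic rank* $\operatorname{asrk}(\Gamma)$ is the supremum of those $n$ for which there are subsets $S_m\subset\Gamma$ and numbers $R_m\to\infty$ such that the spaces $(S_m,d/R_m)$ converge, in the Gromov–Hausdorff sense, to the unit ball of an $n$-dimensional normed space. The notion is due to Gromov [G]. It is a quasi-isometry invariant, and equivalent definitions are given in [We].

*Convention.* From now on $\Gamma$ has $\beta$-stable intervals and at most $N$ cones at each vertex. All normed spaces are real and finite dimensional.

## 3. Counting cones

*Definition.* A vertex $o$ is *behind* the pair $(x,y)$ if $o,x,y$ are aligned. We let $r(x,y)$ be the number of different cones $C(o,y)$ with $o$ behind $(x,y)$.

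Since $x$ itself is behind $(x,y)$, we have $1\le r(x,y)\le N$.

**Lemma 3.1.** *Suppose $x,x',y',y$ are aligned. Then $r(x,y)\le r(x',y')$. The inequality is strict if some vertex is behind $(x',y')$ but not behind $(x',y)$.*

*Proof.* A vertex behind $(x,y)$ is behind $(x',y)$, so $r(x,y)\le r(x',y)$.

A vertex $o$ is behind $(x',y)$ if and only if it is behind $(x',y')$ and $y\in C(o,y')$. Indeed, both conditions say that $o,x',y',y$ are aligned. For such $o$ we have
$$C(o,y)=C(o,y')\cap C(y',y),$$
since both sides consist of those $z$ for which $o,y',y,z$ are aligned. So the cones counted by $r(x',y)$ are obtained as follows: take the cones counted by $r(x',y')$, discard those which do not contain $y$, and intersect the rest with $C(y',y)$. Thus $r(x',y)\le r(x',y')$.

If $o$ is behind $(x',y')$ but not behind $(x',y)$, then $C(o,y')$ is one of the discarded cones, and the inequality is strict. ∎

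The following is the key lemma.

**Lemma 3.2.** *Let $\gamma$ be a geodesic from $x$ to $y$, and let $z\in I(x,y)$ with $z\ne y$. Let $p$ be the last vertex of $\gamma$ which lies in $I(x,z)$. Then for every $w\in I(p,z)$,*
$$r(x,y)<\max\{r(p,w),\ r(w,z)\}.$$

*Proof.* We have $p\ne y$, since $d(x,p)\le d(x,z)<d(x,y)$. Let $q$ be the vertex after $p$ on $\gamma$, and put
$$\varphi(u)=d(q,u)-d(p,u)\in\{-1,0,1\}.$$
If $p,u,v$ are aligned, then $\varphi(u)-\varphi(v)=e(q,u,v)$. In that case $\varphi(v)\le\varphi(u)$, with equality exactly when $q$ is behind $(u,v)$.

Clearly $\varphi(p)=1$ and $\varphi(y)=-1$. If $\varphi(z)=-1$, then
$$d(x,q)+d(q,z)=d(x,p)+d(p,z)=d(x,z),$$
contrary to the choice of $p$. The vertices $x,p,w,z,y$ are aligned, so
$$1=\varphi(p)\ge\varphi(w)\ge\varphi(z)\ge0>\varphi(y).$$
Hence one of the pairs $(p,w)$ and $(w,z)$, call it $(x',y')$, satisfies $\varphi(x')=\varphi(y')>\varphi(y)$. Then $q$ is behind $(x',y')$ but not behind $(x',y)$, and Lemma 3.1 applies. ∎

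## 4. Normed spaces

When we apply Lemma 3.2 in a flat, we shall know only that the new pair points in some direction of a chosen plane. So we need a plane all of whose directions are suitable for the next step. Its existence follows from a theorem of Anderson and Klee [AK] on the singular points of convex functions. We include the short standard argument.

**Lemma 4.1.** *Let $V$ be a normed space of dimension $n\ge2$, whose norm is differentiable at $a\ne0$. There is $c\notin\mathbb Ra$ with the following property. Every nonzero $b\in\mathbb Ra+\mathbb Rc$ lies in a subspace $V'$ of dimension $n-1$ such that the norm of $V'$ is differentiable at $b$.*

*Proof.* For $b\ne0$, let $D(b)$ be the set of linear functionals $\ell$ of norm $1$ with $\ell(b)=\|b\|$. This is a nonempty compact convex set, and the norm is differentiable at $b$ exactly when $D(b)$ is a single point. Let
$$\Sigma=\{b\ne0:\ \dim D(b)\ge2\}.$$
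This set is invariant under multiplication by nonzero scalars, and it does not contain $a$.

Choose coordinates, and use them to identify both $V$ and its dual with $\mathbb R^n$, with Euclidean length $|\cdot|$. If $\ell\in D(b)$ and $\ell'\in D(b')$, then
$$(\ell-\ell')(b-b')=\|b\|+\|b'\|-\ell(b')-\ell'(b)\ge0 .$$
It follows that $|b-b'|\le|(b+\ell)-(b'+\ell')|$. Thus $b+\ell\mapsto b$ is a well defined Lipschitz map on a subset of $\mathbb R^n$.

If $b\in\Sigma$, the convex set $b+D(b)$ has dimension at least $2$. Its projection to some coordinate plane therefore has nonempty interior. So it meets one of the countably many affine subspaces obtained by giving two coordinates rational values. Hence $\Sigma$ is covered by countably many Lipschitz images of subsets of $\mathbb R^{n-2}$, and its image in the $(n-1)$-dimensional space $V/\mathbb Ra$ has measure zero.

Choose $c$ whose image in $V/\mathbb Ra$ is nonzero and lies outside the image of $\Sigma$. Then $\mathbb Ra+\mathbb Rc$ does not meet $\Sigma$.

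Now let $b$ be a nonzero vector in this plane. If $D(b)$ is a point, let $V'$ be any hyperplane containing $b$. Otherwise $D(b)$ is a segment with ends $\ell,\ell'$, and we take $V'=\ker(\ell-\ell')$, which contains $b$. In either case all members of $D(b)$ agree on $V'$. By the Hahn–Banach theorem, every norming functional for $b$ on $V'$ extends to a member of $D(b)$. So there is only one, and the norm of $V'$ is differentiable at $b$. ∎

## 5. Flats

*Definition.* A *flat* modelled on a normed space $V$ is a sequence of maps $f_m\colon V\to\Gamma$, together with numbers $R_m\to\infty$, such that
$$d\bigl(f_m(u),f_m(v)\bigr)/R_m\longrightarrow\|u-v\|$$
uniformly for $u,v$ in any bounded set. A sequence of vertices $x_m$ *tends to* $u\in V$ if $d(x_m,f_m(u))=o(R_m)$. A sequence of pairs $(x_m,y_m)$ *has direction* $a\ne0$ if $x_m$ tends to $u$ and $y_m$ tends to $v$, where $v-u$ is a positive multiple of $a$.

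Passing to a subsequence, translating or rescaling $V$, and restricting to a subspace all take flats to flats.

Every normed space in the definition of asymptotic rank is the model of a flat. Indeed, Gromov–Hausdorff convergence gives maps $g_m$ from the unit ball of $V$ to $(\Gamma,d/R_m)$ which distort distances by at most $\delta_m$, where $\delta_m\to0$. Put $s_m=(\delta_m+1/R_m)^{1/2}$. Then the maps $u\mapsto g_m(s_mu)$, extended arbitrarily to $V$, form a flat with scales $s_mR_m$.

**Lemma 5.1.** *Suppose that in a flat, $x_m$ tends to $u$ and $y_m$ tends to $v$.*

1. *For each point $u'$ of the segment $[u,v]$ there are vertices $w_m\in I(x_m,y_m)$ which tend to $u'$.*
2. *There are geodesics $\gamma_m$ from $x_m$ to $y_m$ which lie within $o(R_m)$ of $f_m([u,v])$.*

*Proof.* We have $e(x_m,f_m(u'),y_m)=o(R_m)$, so the first statement follows from stability.

Fix $k$ and apply the first statement repeatedly. We obtain aligned vertices $x_m=w_m^0,\dots,w_m^k=y_m$, with $w_m^i$ tending to $u+i(v-u)/k$. Joining consecutive ones by geodesics gives a geodesic from $x_m$ to $y_m$. For large $m$ it lies within $(\|v-u\|+1)R_m/k$ of $f_m([u,v])$. Now let $k$ tend to infinity slowly with $m$. ∎

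**Lemma 5.2.** *Suppose $(x_m,y_m)$ has direction $a$ in a flat modelled on $V$, and the norm is differentiable at $a$. Let $c\notin\mathbb Ra$. After passing to a subsequence, there is a second flat modelled on $V$, and a sequence of pairs $(x'_m,y'_m)$ which has direction $b\in\mathbb Ra+\mathbb Rc$ in this second flat, such that for all $m$*
$$r(x_m,y_m)<r(x'_m,y'_m).$$

*Proof.* We may assume that $\|a\|=1$, that $x_m$ tends to $0$, and that $y_m$ tends to $a$. Take geodesics $\gamma_m$ as in Lemma 5.1. Choose $\varepsilon_m\to0$ slowly enough that $\varepsilon_mR_m\ge1$ and the following hold for large $m$:

- $|d(f_m(u),f_m(v))-R_m\|u-v\||\le\varepsilon_mR_m$ whenever $\|u\|,\|v\|\le1/\varepsilon_m$;
- $x_m$ and $y_m$ are within $\varepsilon_mR_m$ of $f_m(0)$ and $f_m(a)$ respectively;
- $\gamma_m$ lies within $\varepsilon_mR_m$ of $f_m([0,a])$.

We first find a vertex of $I(x_m,y_m)$ which is off $\gamma_m$. Put
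$$\theta_m=\sqrt{\varepsilon_m},\qquad u_m=\tfrac12a+\theta_mc .$$
Since the norm is differentiable at $a$, the first order terms cancel in
$$\|u_m\|+\|a-u_m\|=\|\tfrac12a+\theta_mc\|+\|\tfrac12a-\theta_mc\|=1+o(\theta_m).$$
As $\varepsilon_m=o(\theta_m)$, we get $e(x_m,f_m(u_m),y_m)=o(\theta_mR_m)$. By stability there is $z_m\in I(x_m,y_m)$ with
$$d\bigl(z_m,f_m(u_m)\bigr)=o(\theta_mR_m).$$
The vertices $z_m$ tend to $a/2$, so $z_m\ne y_m$ for large $m$.

Let $p_m$ be the last vertex of $\gamma_m$ in $I(x_m,z_m)$. Choose $t_m\in[0,1]$ with $d(p_m,f_m(t_ma))\le\varepsilon_mR_m$, and put $s_m=\|u_m-t_ma\|$. If $\kappa>0$ is the distance from $c$ to the line $\mathbb Ra$, then for large $m$
$$\kappa\theta_m\le s_m\le1 .$$
After passing to a subsequence, the unit vectors $b_m=(u_m-t_ma)/s_m$ converge to a unit vector $b\in\mathbb Ra+\mathbb Rc$.

We now magnify by $1/s_m$. Define
$$f'_m(u)=f_m(t_ma+s_mu),\qquad R'_m=s_mR_m .$$
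We have $R'_m\ge\kappa\theta_mR_m\ge\kappa/\theta_m\to\infty$, and $\varepsilon_mR_m\le(\theta_m/\kappa)R'_m=o(R'_m)$. So this is a flat modelled on $V$. In this flat $p_m$ tends to $0$. Also $z_m$ is within $o(R'_m)$ of $f_m(u_m)=f'_m(b_m)$, so $z_m$ tends to $b$.

By Lemma 5.1 there are $w_m\in I(p_m,z_m)$ which tend to $b/2$. Both $(p_m,w_m)$ and $(w_m,z_m)$ have direction $b$. By Lemma 3.2, for each large $m$ one of these two pairs has a larger value of $r$ than $(x_m,y_m)$. Pass to a subsequence along which it is always the same one. ∎

**Theorem 5.3.** *Let $\Gamma$ be a connected graph of bounded valence with stable intervals, and let $\nu$ be the number of values taken by $r$ on pairs of distinct vertices. Then*
$$\operatorname{asrk}(\Gamma)\le\nu\le N<\infty .$$
*In particular, a group which has FFTP with respect to some finite generating set has finite asymptotic rank, bounded by the number of its cone types.*

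*Proof.* The number $N$ is provided by Lemma 2.2, and Cayley graphs with FFTP are covered by Lemma 2.1. Since $1\le r\le N$, we have $\nu\le N$.

Suppose there is a flat modelled on a space $V_n$ of dimension $n\ge1$. A norm is differentiable almost everywhere, so choose a point $a_n\ne0$ at which it is differentiable. The pairs $(f_m(0),f_m(a_n))$ have direction $a_n$.

Suppose inductively that for some $j\ge2$ we have a flat modelled on a space $V_j$ of dimension $j$, and a sequence of pairs which has direction $a_j$ in it, where the norm of $V_j$ is differentiable at $a_j$. Choose $c$ by Lemma 4.1 and apply Lemma 5.2. Along a subsequence, we obtain a new flat and a new sequence of pairs with strictly larger values of $r$. These pairs have a direction $a_{j-1}\in\mathbb Ra_j+\mathbb Rc$. By the choice of $c$, this vector lies in a hyperplane $V_{j-1}\subset V_j$ whose norm is differentiable at $a_{j-1}$. Translate the new flat so that the limit points of the pairs lie in $V_{j-1}$, and restrict it to $V_{j-1}$. This completes the inductive step.

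We end with $n$ sequences of pairs, indexed by a common subsequence, whose values of $r$ are strictly increasing. For large $m$ each of the $n$ pairs consists of distinct vertices. Hence $n\le\nu$. ∎

*Remark.* The first inequality is sharp. Give $\mathbb Z^n$ its standard generators. If $y-x$ has exactly $i$ nonzero coordinates, then $r(x,y)=3^{n-i}$, so $\nu=n$. The hypothesis of bounded valence cannot be dropped: the standard Cayley graph of the free abelian group of infinite rank has stable intervals.

The same argument also restricts the norms which can occur.

**Theorem 5.4.** *Let $\Gamma$ be as in Theorem 5.3. If a flat in $\Gamma$ is modelled on a normed plane, then the norm fails to be differentiable at some nonzero vector. In particular, no asymptotic cone of $\Gamma$ contains an isometrically embedded Euclidean disc.*

*Proof.* If the norm were differentiable at every nonzero vector, we could apply Lemma 5.2 $N$ times without passing to a subspace. This would give a pair with $r>N$.

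Finite subsets of an asymptotic cone are limits of rescaled finite subsets of $\Gamma$. So a Euclidean disc in an asymptotic cone is a Gromov–Hausdorff limit of rescaled subsets of $\Gamma$, and it gives a flat modelled on the Euclidean plane. ∎

**Corollary 5.5.** *Let $G$ have FFTP with respect to a finite generating set, with $N$ cone types.*

1. *If $\mathbb N^n$ embeds quasi-isometrically in $G$, then $n\le N$. In particular, every undistorted free abelian subgroup of $G$ has rank at most $N$.*
2. *If a direct product of $n$ infinite finitely generated groups embeds quasi-isometrically in $G$, then $n\le N$.*
3. *If $H$ is infinite and finitely generated, and $H\times H$ or $H\times\mathbb Z$ embeds quasi-isometrically in $H$, then $H$ does not embed quasi-isometrically in $G$.*

*Proof.* A quasi-isometric embedding of $\mathbb N^n$ induces a bi-Lipschitz map $\Phi$ from $[0,\infty)^n$ to an asymptotic cone of $G$. By Kirchheim's theorem [K], a Lipschitz map from $\mathbb R^n$ to a metric space has, at almost every point $u_0$, a seminorm $\|\cdot\|$ with
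$$d(\Phi(u),\Phi(v))=\|u-v\|+o(|u-u_0|+|v-u_0|).$$
Apply this after composing $\Phi$ with the nearest point retraction onto the orthant, and take $u_0$ in the interior. The seminorm is a norm, because $\Phi$ is bi-Lipschitz.

Thus the unit ball of this norm is a Gromov–Hausdorff limit of rescaled finite subsets of the cone, and hence of rescaled finite subsets of $G$ with scales tending to infinity. So $n\le\operatorname{asrk}(G)\le N$, which proves (1).

The Cayley graph of an infinite finitely generated group contains a geodesic ray, so (2) follows from (1). Under the hypothesis of (3), iteration embeds products of arbitrarily many infinite finitely generated groups quasi-isometrically in $H$. So (3) follows from (2). ∎

*Remark.* Part (3) applies to groups with no infinite cyclic subgroups at all. An example is the first Grigorchuk group, a torsion group which is commensurable with its own direct square [dlH].
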